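\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark}{Remark}

\begin{document}
\title{An elementary proof that Rattaggi's group is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Rattaggi's theorem that a certain index $4$ subgroup $\Sigma_0$ of a group
$\Sigma < \mathrm{Aut}(\mathcal{T}_{12}) \times \mathrm{Aut}(\mathcal{T}_{8})$ with $10$ generators and $24$ relations
is finitely presented, torsion-free and simple.
Instead of quoting the normal subgroup theorem of Burger-Mozes, we prove the required case
by estimating a finite sum of word lengths in two ways.
The proof uses no ergodic theory, amenability or property~(T), and every computation is done by hand.
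\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
The first finitely presented torsion-free simple groups are due to Burger-Mozes (\cite{BMII}).
They are cocompact lattices in products of two trees and have very long presentations.
Rattaggi (\cite{Rattaggi}) found a much smaller example $\Sigma_0$. His proof of its simplicity has four ingredients:
the structure theory of locally primitive groups of tree automorphisms (\cite{BMI}),
the normal subgroup theorem (\cite[Theorem~4.1]{BMII}),
a non-residually finite group of Wise (\cite{Wise}),
and machine computations, which identify two permutation groups as $M_{12}$ and $A_8$ and carry out a coset enumeration.
The deepest of these is the normal subgroup theorem.
Following Margulis (\cite{Margulis}), one shows that a proper quotient is amenable,
by classifying the measurable factors of a boundary action, and separately that it has property~(T).
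Since then, Bondarenko-Kivva (\cite{BK}) and Radu (\cite{Radu}) have found still smaller simple lattices,
and Wise's result has become easy to prove (see \cite{BK,Caprace}).
As far as we know, however, infinite quotients have always been excluded by the method of Margulis,
which also underlies the general theorems of Shalom and Bader-Shalom (\cite{Shalom,BS})
and the recent one of L\'ecureux-Witzel (\cite{LW}).

We replace both halves of that method by one counting argument, Lemma~\ref{LemmaCount},
which we have not found in the literature.
Its last step is the one in Ollivier's discrete Bonnet-Myers theorem (\cite{Ollivier}):
a space is bounded if averaging over nearby points contracts distances.
The separate treatment of finite and infinite quotients is that of Burger-Mozes and Rattaggi.
The little that we need from \cite{BMI} and \cite{Wise} is proved directly, using ideas of those authors
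which we point out as they occur.
Since $11$ and $7$ are primes, the two permutation groups need not be identified,
and a short calculation takes the place of the coset enumeration.
Apart from textbook group theory, the only result taken for granted is that the universal cover of a
complete square complex is a product of two trees.

\section{Preliminaries}
Let $m,n \geq 2$, $A = \{a_1, \ldots, a_m\}^{\pm 1}$ and $B = \{b_1, \ldots, b_n\}^{\pm 1}$.
A relator $aba'b'$ with $a,a' \in A$ and $b,b' \in B$ has the four readings
\[
aba'b', \quad a'b'ab, \quad a^{-1}{b'}^{-1}{a'}^{-1}b^{-1}, \quad {a'}^{-1}b^{-1}a^{-1}{b'}^{-1}.
\]
In the terminology of \cite{Rattaggi}, a \emph{$(2m,2n)$--group} is a group $\Gamma$ presented by the generators $a_i$, $b_j$
and $mn$ such relators, where each of the $4mn$ words $ab$ begins exactly one reading.
The universal cover of the presentation complex is then a product $\mathcal{T}_A \times \mathcal{T}_B$
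of regular trees of degrees $2m$ and $2n$, whose edges in the two directions are labelled by $A$ and $B$
(see \cite{Wise} or \cite[Chapter~6]{BMII}).
The group $\Gamma$ acts freely on this product, and transitively on its vertices.
It is torsion-free, because an element of finite order would fix a point in each tree.

The product structure shows that $F_A := \langle A \rangle$ and $F_B := \langle B \rangle$ are free of ranks $m$ and $n$,
and that each $\gamma \in \Gamma$ has unique factorizations
\begin{equation} \label{EqNF}
\gamma = uv = v'u' \qquad (u,u' \in F_A, \; v,v' \in F_B),
\end{equation}
whose reduced lengths satisfy $|u| = |u'|$ and $|v| = |v'|$.
The vertex set of $\mathcal{T}_A$ is $\Gamma / F_B$. We identify $\mathcal{T}_A$ with the Cayley tree of $F_A$, so that
the action of $\Gamma$ is given by
\[
\gamma \cdot u_1 = u_2 \iff \gamma u_1 \in u_2 F_B \qquad (u_1, u_2 \in F_A).
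\]
The stabilizer of the vertex $1$ is $F_B$. It permutes each sphere around $1$, and we write $P_h$ for the permutation group
which it induces on the first sphere $A$.
In the same way $F_A$ fixes the vertex $1$ of $\mathcal{T}_B$ and induces a permutation group $P_v$ on $B$.
Finally, $\Gamma_0$ denotes the subgroup of index $4$ on which both $|u|$ and $|v|$ in \eqref{EqNF} are even. It is the kernel of
the homomorphism $\Gamma \to (\mathbb{Z}/2\mathbb{Z})^2$ sending $A$ to $(1,0)$ and $B$ to $(0,1)$.

The orbits of a normal subgroup of a transitive permutation group are blocks of equal size.
Hence a non-trivial normal subgroup is transitive if the group is $2$-transitive, or if it is transitive of prime degree.
We call a permutation group on a finite set $\Omega$ \emph{admissible} if it is $2$-transitive and every non-trivial subnormal subgroup
of the stabilizer of a point $\omega$ is transitive on $\Omega \setminus \{\omega\}$.

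\begin{Lemma} \label{LemmaPrime}
(Compare \cite{Tornier})
A $2$-transitive group of degree $p+1$, where $p$ is a prime, is admissible.
\end{Lemma}
\begin{proof}
A point stabilizer is transitive of degree $p$. By the observation above, this property passes from each term of a
subnormal series to the next smaller one, as long as that term is non-trivial.
\end{proof}

\section{The normal subgroup theorem by counting}
Throughout this section $\Gamma$ is a $(2m,2n)$--group. We prove the following form of the theorem of Burger-Mozes.

\begin{Theorem} \label{NST}
Suppose that $P_h$ and $P_v$ are admissible and that $F_B$ has infinite image in $\mathrm{Aut}(\mathcal{T}_A)$.
If $M \neq 1$ is a normal subgroup of a finite index subgroup of $\Gamma$, then $M$ has finite index in $\Gamma$.
\end{Theorem}

The main step needs none of these hypotheses.

\begin{Lemma} \label{LemmaCount}
Let $N \lhd \Gamma$. If $N \cap F_B$ is transitive on $A$, then $F_A$ has finite image in $\Gamma / N$.
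\end{Lemma}
\begin{proof}
For $g \in F_A N$ let $\ell(g)$ be the word length of $gN$ in the group $F_A N / N$ with respect to $A$.
Choose $r$ such that any letter of $A$ is sent to any other by some element of $N \cap F_B$ of length at most $r$. Put
\[
V := \{ v \in F_B \cap F_A N : |v| \leq r \}, \qquad S(g) := \sum_{v \in V} \ell(gv) \quad (g \in F_A N),
\]
and let $q$ be the number of elements of $V$.

Fix $g \in F_A N$ and $a \in A$. For $v \in V$, use \eqref{EqNF} to write $av = v'a_v$ with $v' \in F_B$ and $a_v \in A$.
Then $|v'| = |v|$ and $v' = a v a_v^{-1} \in F_A N$, so $v' \in V$.
The map $v \mapsto v'$ is injective, since it is given by the action of $a$ on $\mathcal{T}_B$.
It therefore permutes $V$, and
\[
S(ga) - S(g) = \sum_{v \in V} \bigl( \ell(gv'a_v) - \ell(gv') \bigr).
\]
Each term is at most $1$, so $S(ga) \leq S(g) + q$.

If $g \notin N$, then one of the terms equals $-1$. To see this, take $s \in A$ with $\ell(gs) = \ell(g) - 1$,
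and take $z \in N \cap V$ sending $s$ to $a$. This means that $zs = av$ for some $v \in F_B$.
Here $|v| = |z|$ and $v = a^{-1}zs \in F_A N$, so $v \in V$, with $v' = z$ and $a_v = s$.
As $z \in N$, the corresponding term is $\ell(gzs) - \ell(gz) = \ell(gs) - \ell(g) = -1$. Thus
\[
S(ga) \leq S(g) + q - 2 \qquad \text{if } g \notin N.
\]

Now let $\ell(g) = k \geq 1$. We apply these estimates along a shortest word for $gN$, none of whose non-empty prefixes lies in $N$.
Together with the triangle inequality $\ell(gv) \geq k - \ell(v)$, this gives
\[
kq - S(1) \; \leq \; S(g) \; \leq \; S(1) + kq - 2(k-1).
\]
Hence $k \leq S(1) + 1$. So word length is bounded on $F_A N / N$, and this group is finite.
\end{proof}

Two further lemmas supply the required elements of $N \cap F_B$.
The first is a variant of the results in \cite[Section~3.3]{BMI}, proved by a subnormality argument
familiar from the theory of arc-transitive graphs.
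The second is a discrete form of the arguments on the quasi-center in \cite{BMI}.

\begin{Lemma} \label{LemmaSphere}
Under the hypotheses of Theorem~\ref{NST}, the group $F_B$ is transitive on every sphere around the vertex $1$ of $\mathcal{T}_A$.
\end{Lemma}
\begin{proof}
Let $G_k(x) < \Gamma$ be the pointwise stabilizer of the ball of radius $k$ around a vertex $x$ of $\mathcal{T}_A$.
It is a normal subgroup of finite index in $G_0(x)$.
Suppose that $G_k(x) = G_{k+1}(x)$ for one vertex $x$, hence for all.
Then $G_k(x) \subseteq G_k(y)$ whenever $x$ and $y$ are adjacent, so $G_k(x)$ does not depend on $x$ and acts trivially on $\mathcal{T}_A$.
This is impossible, since $G_0(1) = F_B$ has infinite image. Thus $G_k(x) \neq G_{k+1}(x)$ for all $k$ and $x$.

We know that $F_B$ is transitive on the sphere of radius $1$. Assume that it is transitive on the sphere of radius $k \geq 1$.
Choose a geodesic $1 = x_0, x_1, \ldots, x_{k+1}$ such that $G_k(x_0)$ moves $x_{k+1}$. We have
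\[
G_k(x_0) \lhd G_{k-1}(x_1) \lhd \cdots \lhd G_1(x_{k-1}) \lhd G_0(x_{k-1}) \cap G_0(x_k),
\]
because the term following $G_{k-i}(x_i)$ lies between $G_{k-i}(x_i)$ and $G_0(x_i)$.
On the neighbours of $x_k$, the last group induces a point stabilizer of $P_h$, and the first acts non-trivially.
By admissibility, $G_k(x_0)$ is transitive on the neighbours of $x_k$ other than $x_{k-1}$.
Hence $F_B$ is transitive on the sphere of radius $k+1$.
\end{proof}

Let $\mathcal{N}$ be the set of non-trivial subgroups of $\Gamma$ whose normalizer has finite index.

\begin{Lemma} \label{LemmaMeet}
Under the hypotheses of Theorem~\ref{NST}, we have $M \cap F_B \neq 1$ for every $M \in \mathcal{N}$,
and $\mathcal{N}$ is closed under finite intersections.
\end{Lemma}
\begin{proof}
Suppose that $M \cap F_B = 1$, and let $g \in M$.
The elements of $F_B$ which normalize $M$ and fix the vertex $g^{-1} \cdot 1$ of $\mathcal{T}_A$ form a subgroup $L$ of finite index in $F_B$.
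For $v \in L$ we have $gvg^{-1}v^{-1} \in M \cap F_B = 1$.
So $L$ commutes with $g$ and fixes all the vertices $g^i \cdot 1$.
The $F_B$-orbits of these vertices therefore have at most $[F_B : L]$ elements.
By Lemma~\ref{LemmaSphere} the orbits are whole spheres, so their radii are bounded, and there are only finitely many vertices $g^i \cdot 1$.
Hence $g^i \in M \cap F_B = 1$ for some $i \geq 1$. As $\Gamma$ is torsion-free, $g = 1$. This contradicts $M \neq 1$.

Now let $M_1, M_2 \in \mathcal{N}$, and let $K$ be a finite index subgroup of $F_B$ normalizing both.
The groups $M_i \cap F_B$ are non-trivial, hence infinite, so $M_1 \cap K$ and $M_2 \cap K$ are non-trivial normal subgroups of $K$.
If their intersection were trivial, they would commute, and the free group $K$ would contain $\mathbb{Z}^2$.
Thus $M_1 \cap M_2 \neq 1$, and its normalizer clearly has finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NST}]
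The kernel of the action of $\Gamma$ on $\mathcal{T}_B$ lies in $F_A$, so it meets $F_B$ trivially.
By Lemma~\ref{LemmaMeet} it is trivial.
In particular $F_A$ has infinite image in $\mathrm{Aut}(\mathcal{T}_B)$, so the hypotheses are symmetric in $A$ and $B$.
It follows that $\Gamma$ acts faithfully on $\mathcal{T}_A$ too.

Let $N \lhd \Gamma$ be the intersection of the finitely many conjugates of $M$.
By Lemma~\ref{LemmaMeet} there is a non-trivial element in $N \cap F_B$.
It fixes some but not all vertices of $\mathcal{T}_A$, so it fixes a vertex $x$ and moves a neighbour of $x$.
After conjugating in $\Gamma$ we may assume that $x = 1$.
Thus $N \cap F_B$ induces a non-trivial normal subgroup of the $2$-transitive group $P_h$, and so is transitive on $A$.
By Lemma~\ref{LemmaCount}, $F_A$ has finite image in $\Gamma / N$. By symmetry, so has $F_B$.
Since $\Gamma = F_A F_B$, the group $\Gamma / N$ is finite.
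\end{proof}

\section{The simple group $\Sigma_0$}
We arrange the $24$ defining relations of Rattaggi's group in three families.

\begin{Example} \label{ExSigma}
(\cite[Section~3]{Rattaggi})
The $(12,8)$--group $\Sigma$ has generators $a_1, \ldots, a_6$, $b_1, \ldots, b_4$.
Its first twelve relations, which define Wise's group, are
\begin{equation} \label{RelWise}
\begin{aligned}
b_1 x &= x b_2, &\qquad b_2 x &= y b_3, &\qquad b_3 x &= y b_1, \\
b_1 y &= y b_2, &\qquad b_2 y &= x b_1, &\qquad b_3 y &= x b_3,
\end{aligned}
\end{equation}
for $(x,y) = (a_1,a_2)$ and for $(x,y) = (a_3,a_4)$.
With $(c_0,c_1,c_2,c_3,c_4) := (a_4, a_3, a_1^{-1}, a_2, a_5^{-1})$, the next five are
\begin{equation} \label{RelCycle}
b_4 c_i b_4 = c_{i+1} \qquad (i \in \mathbb{Z}/5\mathbb{Z}).
\end{equation}
The last seven are
\begin{equation} \label{RelRest}
\begin{aligned}
b_1 a_5 &= a_6 b_1,      &\quad b_2 a_5 &= a_6 b_1^{-1}, &\quad b_3 a_5 &= a_5 b_3, \\
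b_1 a_6 &= a_5 b_2^{-1}, &\quad b_2 a_6 &= a_5 b_2,      &\quad b_3 a_6 &= a_6 b_4^{-1}, &\quad b_4 a_6 &= a_6 b_3.
\end{aligned}
\end{equation}
\end{Example}

The next two lemmas verify the hypotheses of Theorem~\ref{NST}.

\begin{Lemma} \label{LemmaLocal}
The permutation groups $P_h$ and $P_v$ of $\Sigma$ are admissible.
\end{Lemma}
\begin{proof}
The degrees are $11 + 1$ and $7 + 1$, so by Lemma~\ref{LemmaPrime} it is enough to check $2$-transitivity.
We compose permutations from right to left.

Write $i$ and $\bar{\imath}$ for $a_i$ and $a_i^{-1}$. Reading the relations in the form $b_j a = a' b'$, we find that $b_j$ acts on $A$
as the permutation $\beta_j : a \mapsto a'$ given by
\begin{align*}
\beta_1 &= (\bar{1},\bar{2})(\bar{3},\bar{4})(5,6)(\bar{5},\bar{6}), &
\beta_2 &= (1,2)(3,4)(5,6)(\bar{5},\bar{6}), \\
\beta_3 &= (1,2)(3,4)(\bar{1},\bar{2})(\bar{3},\bar{4}), &
\beta_4 &= (4,3,\bar{1},2,\bar{5})(5,\bar{2},1,\bar{3},\bar{4}).
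\end{align*}
The group $\langle \beta_3, \beta_4 \rangle$ fixes $6$ and $\bar{6}$ and is transitive on the other ten points.
The permutation $\pi := \beta_4 \beta_1$ sends $\bar{6}$ to $4$ and $6$ to $\bar{2}$, so $\pi^{-1} \beta_1 \pi$ fixes $\bar{6}$ and moves $6$.
Hence the stabilizer of $\bar{6}$ is transitive on the remaining eleven points. Since $\beta_1$ moves $\bar{6}$, the group $P_h$ is $2$-transitive.

Now write $j$ and $\bar{\jmath}$ for $b_j$ and $b_j^{-1}$. Reading the relations in the form $a_i b = b' a'$, we find that $a_i$ acts on $B$ as $\alpha_i$, where
\begin{align*}
\alpha_1 = \alpha_3 &= (1,2)(\bar{1},\bar{3},\bar{2})(4,\bar{4}), &
\alpha_5 &= (1,\bar{2})(4,\bar{4}), \\
\alpha_2 = \alpha_4 &= (1,3,2)(\bar{1},\bar{2})(4,\bar{4}), &
\alpha_6 &= (2,\bar{1})(3,4,\bar{3},\bar{4}).
\end{align*}
The permutations $\alpha_1$, $\alpha_5$ and $\alpha_6 \alpha_1^2 \alpha_6^{-1} = (2,\bar{2},\bar{4})$ fix $3$ and generate a group which is transitive
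on the remaining seven points. Since $\alpha_2$ moves $3$, the group $P_v$ is $2$-transitive.
\end{proof}

The following period doubling goes back to Wise (\cite{Wise}).
As noted in \cite{BK}, the relations \eqref{RelWise} describe the Aleshin automaton,
and we use the usual parity test for automorphisms of a binary rooted tree.

\begin{Lemma} \label{LemmaCycle}
Let $(x,y) = (a_1,a_2)$, and let $W_k \subset F_A$ be the set of the $2^k$ positive words of length $k \geq 1$ in $x$ and $y$.
Then $b_3$ acts on $W_k$ as a single cycle. In particular $F_B$ has infinite image in $\mathrm{Aut}(\mathcal{T}_A)$.
\end{Lemma}
\begin{proof}
By \eqref{RelWise}, the elements $b_1$, $b_2$, $b_3$ preserve each $W_k$, and for a positive word $w$ we have
\begin{align*}
b_1 \cdot (xw) &= x (b_2 \cdot w), & b_3 \cdot (xw) &= y (b_1 \cdot w), \\
b_1 \cdot (yw) &= y (b_2 \cdot w), & b_3 \cdot (yw) &= x (b_3 \cdot w).
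\end{align*}
The left column shows that $b_1$ is an even permutation of each $W_k$.
Changing the first letter is a product of $2^k$ transpositions of $W_{k+1}$, hence even for $k \geq 1$.
So the right column shows that $b_3$ has the same sign on $W_{k+1}$ as on $W_k$.
It is a transposition on $W_1$, and is therefore odd on every $W_k$.
The action commutes with deleting the last letter. Hence, if $b_3$ is a single cycle on $W_k$, then on $W_{k+1}$ it is either
a single cycle or a product of two cycles of length $2^k$. The latter would be even.
\end{proof}

We turn to the finite quotients of $\Sigma$. The idea of comparing the two copies of \eqref{RelWise} is Wise's.

\begin{Proposition} \label{PropWise}
(Compare \cite[Main Theorem~II.5.5]{Wise})
In every finite quotient of $\Sigma$ we have $a_1^{-1} a_2 = a_3^{-1} a_4$ and $a_2 a_1^{-1} = a_4 a_3^{-1}$.
\end{Proposition}
\begin{proof}
Let $r$ be the order of $b_3$ in the quotient. By Lemma~\ref{LemmaCycle}, the element $b_3^r$ of $\Sigma$ moves some positive word in $x$ and $y$.
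Take a shortest one, and delete its last letter to get a word $w$.
Then $b_3^r$ fixes $w$ and exchanges $wx$ and $wy$. So moving the letters $b_j$ to the right by means of \eqref{RelWise} produces an identity
\[
b_3^r \, w \, y = w \, x \, v(b_1,b_2,b_3),
\]
where $v$ is a word in three letters. This identity is a formal consequence of the six equations \eqref{RelWise}.
Therefore it holds for both pairs $(x,y)$, with the same word $v$.
In the quotient it becomes $x^{-1} y = v(b_1,b_2,b_3)$, which proves the first claim.

The six equations remain true when $(x,y,b_1,b_2,b_3)$ is replaced by $(x^{-1},y^{-1},b_2,b_1,b_3)$.
Indeed, after rearranging, this exchanges $b_2 x = y b_3$ with $b_3 x = y b_1$ and preserves the other four.
So in the quotient we also have $x y^{-1} = v(b_2,b_1,b_3)$ for both pairs, and taking inverses proves the second claim.
\end{proof}

\begin{Proposition} \label{PropFinite}
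Every finite quotient of $\Sigma$ has order at most $4$.
\end{Proposition}
\begin{proof}
We compute in the quotient. Proposition~\ref{PropWise} says that $c_2 c_3 = c_1^{-1} c_0$ and $c_3 c_2 = c_0 c_1^{-1}$.
By \eqref{RelCycle}, the conjugation $g \mapsto b_4 g b_4^{-1}$ acts by
\[
c_i c_j \mapsto c_{i+1} c_{j-1}, \qquad c_i^{-1} c_j \mapsto c_{i-1}^{-1} c_{j-1}, \qquad c_i c_j^{-1} \mapsto c_{i+1} c_{j+1}^{-1}.
\]
Conjugating the first equation by $b_4^{-k}$ and the second by $b_4^{k}$, we obtain
$c_k = c_{1+k} c_{2-k} c_{3+k} = c_{3+k} c_{2-k} c_{1+k}$ for all $k$. In particular
\begin{gather*}
c_0 = c_1 c_2 c_3 = c_3 c_2 c_1, \qquad c_1 = c_2 c_1 c_4, \qquad c_2 = c_3 c_0^2 = c_0^2 c_3, \\
c_3 = c_4^2 c_1, \qquad c_4 = c_0 c_3 c_2.
\end{gather*}
By the equations for $c_2$, the element $c_3$ commutes with $c_0^2$ and hence with $c_2$. Put $p := c_2 c_3 = c_3 c_2$.
Then $c_0 = c_1 p = p c_1$, so $\langle p, c_1 \rangle$ is abelian.
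The displayed equations show in turn that this group contains $c_0$, $c_4$, $c_3$ and $c_2$.
The equation for $c_1$ now gives $c_2 c_4 = 1$, that is, $a_1 = a_5^{-1}$.

By \eqref{RelRest}, $b_3$ commutes with $a_5$, hence with $a_1$. So $b_3 a_2 = a_1 b_3$ yields $a_1 = a_2$.
Thus $p = 1$ and $c_0 = c_1$. By \eqref{RelCycle}, all the $c_i$ are then equal to one element $a$, and $a^2 = p = 1$.
Hence $a_1 = \cdots = a_5 = a$, and $a$ commutes with $b := b_3$.
The relations $b_3 a_1 = a_2 b_1$ and $b_2 a_1 = a_2 b_3$ give $b_1 = b_2 = b$.
Next, $b_1 a_5 = a_6 b_1$ gives $a_6 = a$. Finally, the last two relations of \eqref{RelRest} give $b_4 = b^{-1}$ and $b_4 = b$.
The quotient is therefore generated by commuting elements $a$ and $b$ with $a^2 = b^2 = 1$.
\end{proof}

\begin{Theorem} \label{ThSimple}
(Rattaggi, \cite{Rattaggi})
The subgroup $\Sigma_0$ of index $4$ in $\Sigma$ is a finitely presented torsion-free simple group.
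It acts freely and cocompactly on the product of the regular trees of degrees $12$ and $8$.
\end{Theorem}
\begin{proof}
All properties except simplicity are inherited from $\Sigma$. Let $1 \neq M \lhd \Sigma_0$.
By Lemmas~\ref{LemmaLocal} and~\ref{LemmaCycle}, Theorem~\ref{NST} applies, so $M$ has finite index in $\Sigma$.
The intersection $N$ of the conjugates of $M$ is then a normal subgroup of finite index in $\Sigma$,
and $[\Sigma : N] \leq 4$ by Proposition~\ref{PropFinite}.
Since $N \subseteq M \subseteq \Sigma_0$ and $[\Sigma : \Sigma_0] = 4$, we conclude that $M = \Sigma_0$.
\end{proof}

\section{Generalization}
Rattaggi obtains further simple groups by embedding Wise's group in $(2m,2n)$--groups for which $P_h$ and $P_v$ are $2$-transitive
with non-abelian simple point stabilizers (\cite[Section~4]{Rattaggi}).
Such permutation groups are admissible, because a simple group has no non-trivial subnormal subgroup except itself.
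So the next statement covers those examples as well. As in \cite{Rattaggi}, we write $\Gamma^{\ast}$ for the intersection of
all finite index subgroups of $\Gamma$.

\begin{Proposition}
Let $\Gamma$ be a $(2m,2n)$--group whose defining relations include the twelve relations \eqref{RelWise},
and suppose that $P_h$ and $P_v$ are admissible.
Then $\Gamma^{\ast}$ is a finitely presented torsion-free simple group of finite index in $\Gamma$,
and it is the normal closure of $a_2 a_1^{-1} a_3 a_4^{-1}$.
\end{Proposition}
\begin{proof}
The proofs of Lemma~\ref{LemmaCycle} and Proposition~\ref{PropWise} use no relations other than \eqref{RelWise}.
So Theorem~\ref{NST} applies to $\Gamma$, and $\Gamma^{\ast}$ contains the non-trivial element $a_2 a_1^{-1} a_3 a_4^{-1}$ of $F_A$.
Hence $\Gamma^{\ast}$ has finite index, and is finitely presented and torsion-free.
By Theorem~\ref{NST} again, each non-trivial normal subgroup of $\Gamma^{\ast}$ has finite index in $\Gamma$, and so equals $\Gamma^{\ast}$.
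This applies in particular to the normal closure in the statement.
\end{proof}

\begin{Remark}
Lemma~\ref{LemmaCount} is effective. Once elements of $N \cap F_B$ sending each letter of $A$ to each other one are known,
and the elements of $V$ are expressed modulo $N$ as words in $A$,
the total length of these words plus one bounds the diameter of the image of $F_A$ in $\Gamma / N$.
\end{Remark}

\end{document}
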